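\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\glie}{\mathfrak g}
\newcommand{\klie}{\mathfrak k}
\newcommand{\hlie}{\mathfrak h}
\newcommand{\alie}{\mathfrak a}
\newcommand{\ulie}{\mathfrak u}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\AAA}{\mathcal A}
\newcommand{\DDD}{\mathcal D}
\newcommand{\GGG}{\mathcal G}
\newcommand{\OOO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\fX}{\mathcal X}
\newcommand{\hG}{\widehat{\mathcal G}_G}
\newcommand{\db}{\overline\partial}
\newcommand{\nb}{\overline\nu}
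\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title[Kaehler fibrations at arbitrary levels]
{A Hitchin--Kobayashi correspondence for Kaehler fibrations at arbitrary levels of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a principal bundle with compact connected structure group $K$ over a compact Hermitian manifold, and let $F$ be a Kaehler manifold with a holomorphic action of $K^{\CC}$ and a moment map $\mu$ for $K$. Given an integrable connection $A$ on $E$ and a smooth section $\Phi$ of $E\times_KF$, we determine how the conjugacy class of
$$\Lambda F_A+\mu(\Phi)$$
can be prescribed, point by point, along the complex gauge orbit of $(A,\Phi)$. A bounded measurable family of classes is attained, by a gauge transformation of Sobolev class, if and only if the pair is polystable with respect to the mean of the family. It is approached uniformly if and only if the pair is semistable. For smooth families of constant type we identify the only further obstruction to smooth solutions, which is topological. The pair need not be simple, $\Phi$ need not be holomorphic, and nothing is assumed about $F$ at infinity. We deduce a convexity theorem for gauge orbits and a sharp moment--weight inequality in every $L^p$ norm.
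\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a compact connected complex manifold of dimension $n\geq1$ with a Hermitian form $\omega$, and let $\Lambda$ be contraction with $\omega$. Let $K$ be a compact connected Lie group with complexification $G$, and fix any invariant inner product on its Lie algebra $\klie$. Let $E\to X$ be a principal $K$-bundle, with unitary and complex gauge groups $\GGG_K\subset\GGG_G$, and let $\AAA^{1,1}$ be the set of connections on $E$ with curvature of type $(1,1)$.

Let $F$ be a Kaehler manifold with a holomorphic action of $G$. We suppose that $K$ acts by isometries and has an equivariant moment map $\mu:F\to\klie^*\simeq\klie$. Let $\SSS$ be the space of smooth sections of $E\times_KF$. The group $\GGG_G$ acts on pairs $(A,\Phi)\in\AAA^{1,1}\times\SSS$. Mundet i Riera \cite{M} studied the equation
\begin{equation}\label{central}
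\Lambda F_A+\mu(\Phi)=c,\qquad c\in\klie\ \text{ central}.
\end{equation}
For $X$ Kaehler, and for inner products coming from a faithful representation, he proved that the $\GGG_G$-orbit of a simple pair contains a solution if and only if the pair is $c$-stable, and that the solution is unique up to $\GGG_K$.

As recalled in the introduction of \cite{M}, in finite dimensions one also asks which orbits meet the preimage of a given noncentral coadjoint orbit. We study this question for gauge orbits, allowing the coadjoint orbit to depend on the point of $X$. Let $i\alie\subset\klie$ be the Lie algebra of a maximal torus and $\alie_+\subset\alie$ a closed Weyl chamber. Each $v\in i\klie$ is conjugate to a unique $v_+\in\alie_+$. For a fixed pair $(A,\Phi)$ put
$$M(g)=i\big(\Lambda F_{gA}+\mu(g\Phi)\big).$$
Given a map $\nu:X\to\alie_+$, our equation for the gauge transformation $g$ is
\begin{equation}\label{eq}
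M(g)_+=\nu.
\end{equation}
It reduces to (\ref{central}) when $\nu=ic$. When $K=U(r)$ and $F$ is a point, it prescribes the eigenvalues of the mean curvature of a Hermitian metric.

\subsection{}
Our main result, Theorem \ref{main}, decides the solvability of (\ref{eq}) for every pair and every bounded measurable $\nu$. The answer depends only on the mean $\nb$ of $\nu$. There is a solution with two derivatives in every $L^p$, $p<\infty$, exactly when the pair is $\nb$-polystable. There are uniformly approximate solutions exactly when it is $\nb$-semistable. If $\nu$ is smooth and its values have a common centraliser, for instance if $\nu$ is constant, then smooth solutions exist exactly when the pair is $\nb$-polystable and certain principal bundles admit smooth reductions of the structure group. The last condition is empty if $\nu$ is central or $n=1$, but not in general.

For central levels we obtain the polystable and semistable correspondences for (\ref{central}) with no hypothesis on $F$, on $\Phi$, on the inner product or on the Hermitian metric of $X$ (Corollary \ref{cor}).

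\subsection{}
Two consequences concern the whole image of $M$. The closure of the set of means of $M(g)_+$ is convex, and it computes the infimum of every convex invariant function of $M(g)$ (Theorem \ref{convex}). This is an analogue for gauge orbits of the convexity theorems of \cite{Ki,Ne}. An unstable pair has a unique optimal destabilising filtration, whose normalised weight gives $\inf_g\|M(g)\|_{L^p}$ for all $1\leq p\leq\infty$ (Theorem \ref{HN}).

\subsection{}
The closest earlier results treat central levels. The theorem of \cite{M} was extended to subgroups of the gauge group in \cite{BGM}. L\"ubke and Teleman \cite{LT} proved the polystable correspondence on compact Hermitian manifolds, for holomorphic $\Phi$ and for fibres which are energy complete in the sense of \cite{Te}. They also treat oriented pairs, which we do not consider. Trautwein \cite{Tr} proved the semistable and polystable correspondences, and the sharp $L^2$ moment--weight inequality, for holomorphic $\Phi$ over a Riemann surface. He assumes that $F$ is real analytic, holomorphically aspherical and convex at infinity with proper moment map, and that the pair satisfies a further condition (H). Optimal destabilising vectors were studied in \cite{BT}, and polystability in finite dimensions, under growth conditions on $F$, in \cite{M2}.

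For vector bundles, the infimum of the mean curvature is governed by the Harder--Narasimhan type. This goes back to Atiyah and Bott \cite{AB}; see Bradlow \cite{Br} for curves, and Nie--Zhang \cite{NZ} and Li--Zhang--Zhang \cite{LZZ} for Hermitian manifolds. Zhang and Zhang \cite{ZZ} give a criterion for a nonstrict scalar upper bound on the mean curvature. Wang, Yang and Yau \cite{WYY} prescribe the mean curvature viewed as a Hermitian form, which is a different problem from (\ref{eq}). We know of no earlier solvability criterion for (\ref{eq}) at general noncentral levels, even when $F$ is a point.

Our analysis follows the method of Uhlenbeck and Yau \cite{UY} and Simpson \cite{Si}, in the form used in \cite{LT,NZ,LZZ}. Replacing a noncentral level by a generic point of a flag manifold is the shifting trick of Mumford \cite[Appendix]{Ne} and Brion \cite{Bri}. What allows us to use it here is a smooth, nonholomorphic section of a flag bundle which is in general position with respect to all holomorphic reductions at once (Lemma \ref{generic}).

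\subsection{}
Section \ref{statement} contains the definitions and the main theorem. Section \ref{invariance} shows that stability depends only on the gauge orbit. In Section \ref{perturbed} we solve a perturbed equation, and in Section \ref{position} we construct the generic sections. The correspondence is proved in Section \ref{proof}, and its consequences in Section \ref{consequences}. Sections \ref{bundles} and \ref{incomplete} contain examples.

\section{Stability and statement of the correspondence}\label{statement}

\subsection{Conventions}
We write $E(Y)=E\times_KY$ for a $K$-space $Y$, and $E_G=E\times_KG$. We extend the inner product to a Hermitian product on $\glie=\klie\otimes\CC$ and call the elements of $i\klie$ \emph{Hermitian}. Fix a faithful unitary representation $\rho$ of $K$, with associated vector bundle $V$. The action on connections is given by $\db_{gA}=g\circ\db_A\circ g^{-1}$ and $\partial_{gA}=(g^*)^{-1}\circ\partial_A\circ g^*$.

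Let $\Delta=2i\Lambda\db\partial$ on functions. In holomorphic coordinates which are orthonormal at a point, $\Delta$ is minus the sum of the second derivatives at that point. By Gauduchon's theorem \cite{Ga} there is a unique smooth positive probability measure on $X$ such that
\begin{equation}\label{gaud}
\int_X\Delta f=0\qquad\text{for all }f.
\end{equation}
It is proportional to $\omega\wedge\omega_G^{n-1}$, where $\omega_G$ is a Gauduchon metric conformal to $\omega$. If $\omega$ is Kaehler, it is the normalised volume. All integrals and $L^p$ norms refer to this measure. The degree of a coherent sheaf is the integral of $i\Lambda$ of a Chern curvature of its determinant.

We denote by $\hG$ the group of complex gauge transformations of Sobolev class $L^p_2$ for every $p<\infty$. Its elements are $C^1$, and for them $M(g)$ is defined almost everywhere.

\subsection{Parabolic subgroups}
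Let $v\in i\klie$. We write $K_v,G_v$ for its centralisers, $\OOO_v$ for its $K$-orbit, and $\ulie(v)\subset\glie$ for the sum of the eigenspaces of $\ad v$ with negative eigenvalue. The parabolic subgroup $P(v)$, with Lie algebra $\glie_v\oplus\ulie(v)$, consists of the $p\in G$ for which $e^{tv}pe^{-tv}$ stays bounded as $t\to+\infty$. We have $G=KP(v)$ and $\OOO_v=G/P(v)$. The resulting action of $G$ is
$$g\cdot v=\Ad_kv\qquad\text{for }g=kp,\ k\in K,\ p\in P(v).$$
The adjoint orbit of $v$ under $P(v)$ is $v+\ulie(v)$. Hence
\begin{equation}\label{affine}
\Ad_g(v+\ulie(v))=g\cdot v+\ulie(g\cdot v).
\end{equation}
The only Hermitian element of $v+\ulie(v)$ is $v$.

We use two standard facts about Weyl chambers. The map $v\mapsto v_+$ is $1$-Lipschitz. For $\chi\in-\alie_+$,
\begin{equation}\label{min}
\la v,w\ra\geq\la v_+,\chi\ra\qquad\text{for all }v\in i\klie,\ w\in\OOO_\chi,
\end{equation}
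and when $w=\chi$ equality holds exactly if $v\in K_\chi\cdot v_+$.

\subsection{Maximal weights}\label{weights}
Put $m=i\mu:F\to i\klie$, and let $\fX_v$ be the vector field generated by $v\in\glie$. With the sign convention of \cite{M}, the gradient of $\la m,v\ra$ is $\fX_v$ for $v\in i\klie$. So $\la m(e^{tv}y),v\ra$ is nondecreasing in $t$. Its limit is the \emph{maximal weight}
\begin{equation}\label{weight}
\lambda(y;v)=\la m(y),v\ra+\int_0^\infty|\fX_v(e^{tv}y)|^2\,dt\in\RR\cup\{+\infty\}.
\end{equation}

Each orbit in $i\klie$, with the above action of $G$ and its Kirillov--Kostant--Souriau metric, is an example of such an $F$, with $m(\eta)=-\eta$. To check the sign, split $v=v^-+v^0+v^+$ according to the sign of $\ad\eta$. Then $v^+-v^-$ lies in $\klie$ and is congruent to $v$ modulo the Lie algebra of $P(\eta)$. Hence $\fX_v(\eta)=[v^+-v^-,\eta]=-|\ad\eta|\,v$.

\subsection{Filtrations and their total degree}\label{filtrations}
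Fix a pair $(A,\Phi)$.

\begin{definition}
A \emph{filtration of type} $\chi\in-\alie_+$ is a smooth section $\xi$ of $E(\OOO_\chi)\subset E(i\klie)$, defined on the complement $X_0$ of an analytic subset of codimension at least two, such that $\db_A\xi$ takes values in $\ulie(\xi)$.
\end{definition}

We identify filtrations which agree almost everywhere. The letter $\chi$ will always denote the type of $\xi$.

Let $a_1<\dots<a_r$ be the eigenvalues of $\rho(\chi)$. For any section $\xi$ of $E(\OOO_\chi)$, let $V_k$ be the eigenbundles of $\rho(\xi)$ and $V^k=V_1\oplus\dots\oplus V_k$. If $\gamma_{jk}:V_k\to V_j$, $j\neq k$, are the off-diagonal components of $\db_A$, then $\rho(\db_A\xi)$ has components $(a_k-a_j)\gamma_{jk}$, on which $\ad\xi$ acts by $a_j-a_k$. So $\xi$ is a filtration if and only if all the $V^k$ are holomorphic. Equivalently, $\xi$ is a holomorphic reduction of $E_G$ to $P(\chi)$ over $X_0$.

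We define the degree and the \emph{total degree} of a filtration by
\begin{align*}
\deg\xi&=\int_X\la i\Lambda F_A,\xi\ra+2\int_X\int_0^\infty|e^{t\ad\xi}\db_A\xi|^2\,dt,\\
T(\xi)&=\deg\xi+\int_X\lambda(\Phi;\xi).
\end{align*}
By (\ref{weight}),
\begin{equation}\label{total}
T(\xi)=\int_X\la M(1),\xi\ra+\int_X\int_0^\infty\Big(2|e^{t\ad\xi}\db_A\xi|^2+|\fX_\xi(e^{t\xi}\Phi)|^2\Big)dt.
\end{equation}
Formula (\ref{sheaf}) below shows that, in the setting of \cite{M}, $T(\xi)-\la ic,\chi\ra$ is the $c$-total degree of that paper divided by the volume of $X$.

\subsection{Split filtrations}\label{split}
Let $\aut(A,\Phi)$ be the finite dimensional space of holomorphic sections $\zeta$ of $E(\glie)$ over $X$ such that $\fX_\zeta(\Phi)=0$. A filtration $\xi$ is \emph{split} by $\zeta\in\aut(A,\Phi)$ if $\zeta-\xi\in\ulie(\xi)$ on $X_0$.

Suppose that a holomorphic section $\zeta$ of $E(\glie)$ is such that $\rho(\zeta)$ is annihilated by a polynomial with simple real roots. Then each value of $\zeta$ is $G$-conjugate to an element of $-\alie_+$. This element does not depend on the point, because invariant polynomials of $\zeta$ are holomorphic functions on $X$. Thus $\zeta$ defines a holomorphic reduction of $E_G$ to the centraliser of that element.

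This applies if $\zeta$ splits $\xi$, since $\zeta$ is then conjugate to $\chi$ on $X_0$. Consequently a split filtration extends smoothly to $X$. It defines a principal $K_\chi$-bundle $E_\xi=\{e\in E\mid\xi(e)=\chi\}$.

\subsection{Stability and the correspondence}

\begin{definition}
Let $\nb\in\alie_+$. The pair $(A,\Phi)$ is $\nb$\emph{-semistable} if
$$T(\xi)\geq\la\nb,\chi\ra$$
for every filtration $\xi$. A filtration for which equality holds is \emph{tight}. A $\nb$-semistable pair is $\nb$\emph{-stable} if $0$ is the only tight filtration, and $\nb$\emph{-polystable} if every tight filtration is split. A $\nb$-polystable pair is \emph{unobstructed} if, for every tight $\xi$ (including $\xi=0$), the bundle $E_\xi$ admits a smooth reduction to $K_\chi\cap K_{\nb}$.
\end{definition}

A stable pair is unobstructed if and only if $E$ reduces to $K_{\nb}$. Every polystable pair is unobstructed if $\nb$ is central. The same is true if $n=1$, because the flag manifold $K_\chi/(K_\chi\cap K_{\nb})$ is simply connected.

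\begin{theorem}[Hitchin--Kobayashi correspondence]\label{main}
Let $(A,\Phi)\in\AAA^{1,1}\times\SSS$ be any pair, let $\nu:X\to\alie_+$ be bounded and measurable, and put $\nb=\int_X\nu$.
\begin{enumerate}
\item There exists $g\in\hG$ with $M(g)_+=\nu$ almost everywhere if and only if $(A,\Phi)$ is $\nb$-polystable.
\item We have $\inf_{g\in\hG}\|M(g)_+-\nu\|_{L^\infty}=0$ if and only if $(A,\Phi)$ is $\nb$-semistable.
\item Suppose that $\nu$ is smooth and that all its values have the same centraliser. There exists $g\in\GGG_G$ with $M(g)_+=\nu$ if and only if $(A,\Phi)$ is $\nb$-polystable and unobstructed.
\item Suppose that $\nu$ is smooth, and let $C_x$ be the convex hull of $\OOO_{\nu(x)}$. There exists $g\in\GGG_G$ with $M(g)(x)\in C_x$ for all $x$ if and only if $(A,\Phi)$ is $\nb$-polystable. Moreover,
$$\inf_{g\in\GGG_G}\ \sup_{x\in X}\ \dist(M(g)(x),C_x)=0$$
if and only if $(A,\Phi)$ is $\nb$-semistable.
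\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $c\in\klie$ be central. The $\GGG_G$-orbit of a pair contains a solution of (\ref{central}) if and only if the pair is $ic$-polystable. This solution is unique up to $\GGG_K$. The orbit contains pairs for which $\sup_X|\Lambda F_A+\mu(\Phi)-c|$ is arbitrarily small if and only if the pair is $ic$-semistable.
\end{corollary}

A pair is simple if $\aut(A,\Phi)$ has no nonzero semisimple element. For such pairs polystability and stability coincide, so the corollary contains the main theorem of \cite{M}.

The idea of the proof is to choose a section $\theta$ of $E(i\klie)$ with $\theta_+=\nu$ and to solve $M(g)=g\cdot\theta$. This is an equation of the form (\ref{central}), with a flag manifold added to the fibre. For generic $\theta$ the new factor contributes exactly $-\la\nb,\chi\ra$ to the total degree of every filtration. We then perturb the equation, and show that the perturbed solutions either converge or produce a filtration which stability excludes.

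\section{Gauge invariance of the total degree}\label{invariance}

\subsection{Maximal weights}
The next lemma is proved in \cite{Te,M2} under hypotheses on $F$. None is needed, since the asymptotic slope of a convex function on a Hadamard manifold does not depend on the base point (see for example \cite{Hi}). We recall the argument.

\begin{lemma}\label{equiv}
For $y\in F$, $v\in i\klie$ and $g\in G$ we have $\lambda(gy;g\cdot v)=\lambda(y;v)$.
\end{lemma}

\begin{proof}
By $K$-equivariance it suffices to show that $\lambda(py;v)=\lambda(y;v)$ for $p\in P(v)$. The integral of the moment map \cite[\S3]{M} is a smooth function $\Psi$ on the Hadamard manifold $K\backslash G$ satisfying
$$\tfrac{d}{dt}\Psi(Ke^{tv}g)=\la m(e^{tv}gy),v\ra.$$
It is therefore geodesically convex, and $\lambda(gy;v)=\lim\Psi(Ke^{tv}g)/t$.

The rays $\gamma(t)=Ke^{tv}$ and $\gamma'(t)=Ke^{tv}p$ stay at bounded distance. Let $\gamma_t:[0,t]\to K\backslash G$ be the geodesic from $\gamma'(0)$ to $\gamma(t)$. By convexity of the distance, $\gamma_t(r)\to\gamma'(r)$ as $t\to\infty$, for each fixed $r$. Taking the limit in
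$$\Psi(\gamma_t(r))\leq(1-r/t)\Psi(\gamma'(0))+(r/t)\Psi(\gamma(t))$$
gives $\Psi(\gamma'(r))\leq\Psi(\gamma'(0))+r\lambda(y;v)$. Hence $\lambda(py;v)\leq\lambda(y;v)$, and the reverse inequality follows by symmetry.
\end{proof}

\subsection{Degrees}
If $g\in\GGG_G$ and $\xi$ is a filtration for $A$, then $g\cdot\xi$ is a filtration of the same type for $gA$.

\begin{lemma}\label{degree}
The number $\deg\xi$ is finite, and it equals the degree of $g\cdot\xi$ with respect to $gA$.
\end{lemma}

\begin{proof}
The expression defining $\deg\xi$ is linear in the inner product. Every invariant symmetric form on $\klie$ is a real linear combination of trace forms of unitary representations: use the Killing forms of the simple ideals and the squares of the characters of $K$. So it suffices to treat the trace form of a representation, not necessarily faithful, for which we use the notation of \ref{filtrations}.

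Let $\pi_k$ be the orthogonal projection onto $V^k$. The subbundle $V^k$ extends to a saturated coherent subsheaf of $V$, by Levi's extension theorem applied to its Pl\"ucker coordinates. The Chern--Weil formula for such subsheaves \cite{Bru} reads
$$\deg V^k=\int_X\Big(\Tr(\pi_k\,\rho(i\Lambda F_A))-|\db_A\pi_k|^2\Big).$$
On the other hand $\rho(\xi)=a_r-\sum_{k<r}(a_{k+1}-a_k)\pi_k$, and
$$2\int_0^\infty|e^{t\ad\xi}\db_A\xi|^2dt=\sum_{j<l}(a_l-a_j)|\gamma_{jl}|^2=\sum_{k<r}(a_{k+1}-a_k)|\db_A\pi_k|^2.$$
Therefore
\begin{equation}\label{sheaf}
\deg\xi=a_r\deg V-\sum_{k<r}(a_{k+1}-a_k)\deg V^k.
\end{equation}
The right hand side is invariant, since $g$ maps the subsheaves defined by $\xi$ isomorphically onto those defined by $g\cdot\xi$.
\end{proof}

Thus $T$ is gauge invariant. By (\ref{affine}), if $\zeta$ splits $\xi$ then $\Ad_g\zeta$ splits $g\cdot\xi$. In that case $E_\xi\simeq E_{g\cdot\xi}$, because they are reductions of isomorphic $P(\chi)$-bundles to the maximal compact subgroup $K_\chi$. So all our stability conditions depend only on the $\GGG_G$-orbit of the pair.

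\begin{lemma}\label{ineq}
For every filtration $\xi$ and every $g\in\hG$,
$$T(\xi)\geq\int_X\la M(g),g\cdot\xi\ra.$$
If equality holds, then $\xi$ is split.
\end{lemma}

\begin{proof}
Choose smooth $g_j\to g$ in $L^p_2$ with $p>2n$, hence in $C^1$. Apply (\ref{total}) to the pair $g_j(A,\Phi)$ and the filtration $g_j\cdot\xi$. The left hand side is $T(\xi)$. The first term on the right converges to $\int_X\la M(g),g\cdot\xi\ra$, and the integrand of the second converges pointwise on $X_0\times[0,\infty)$.

Fatou's lemma gives the inequality. It also shows that equality forces $\db_{gA}(g\cdot\xi)=0$ and $\fX_{g\cdot\xi}(g\Phi)=0$ on $X_0$. Then $\zeta=\Ad_{g^{-1}}(g\cdot\xi)$ is holomorphic on $X_0$. By Hartogs' theorem it extends to an element of $\aut(A,\Phi)$, which splits $\xi$ by (\ref{affine}).
\end{proof}

\section{The perturbed equation}\label{perturbed}

\subsection{Variation of the curvature}
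For a section $s$ of $E(i\klie)$ put $\square_As=i\Lambda(\db_A\partial_A-\partial_A\db_A)s$. In holomorphic coordinates which are orthonormal at a point, this is minus the sum of the second covariant derivatives along the real coordinate axes. Since $s$ is Hermitian, $|d_As|^2=2|\db_As|^2$, and so
$$\la\square_As,s\ra=\tfrac12\Delta|s|^2+2|\db_As|^2.$$
The operator $\square_A+\eps$ is elliptic of index zero. For $\eps>0$ it is injective by (\ref{gaud}), hence an isomorphism $L^p_2\to L^p$.

From the definition of the action,
$$\tfrac{d}{dt}\,i\Lambda F_{e^{ts}A}=\square_{e^{ts}A}s,\qquad \db_{e^{ts}A}s=e^{t\ad s}\db_As.$$
Integrating in $t$ gives the pointwise identity
\begin{equation}\label{key}
\la i\Lambda F_{e^sA}-i\Lambda F_A,s\ra=\tfrac12\Delta|s|^2+2\int_0^1|e^{t\ad s}\db_As|^2dt.
\end{equation}
We also have
$$e^sA-A=\frac{1-e^{-\ad s}}{\ad s}\partial_As-\frac{e^{\ad s}-1}{\ad s}\db_As,$$
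and therefore
\begin{equation}\label{quasi}
i\Lambda F_{e^sA}=\frac{\sinh\ad s}{\ad s}\,\square_As+Q(s,d_As).
\end{equation}
Here $Q$ is a smooth fibre preserving map, polynomial of degree at most two in $d_As$, and the factor in front of $\square_As$ is positive definite. By density, (\ref{key}) and (\ref{quasi}) hold almost everywhere for $s\in L^p_2$, $p>2n$.

The following estimate is well known (compare \cite{Si,BS}). We include a proof.

\begin{lemma}\label{apriori}
Let $p>2n$. A set of sections $s\in L^p_2$ for which $s$ and $\Lambda F_{e^sA}$ are uniformly bounded in $L^\infty$ is bounded in $L^p_2$.
\end{lemma}

\begin{proof}
By (\ref{quasi}) it suffices to bound $d_As$. Suppose that $R_j=\sup|d_As_j|\to\infty$. Dilate by $R_j$ around a point where the supremum is attained, using holomorphic coordinates and a unitary trivialisation. The rescaled sections have bounded gradient, so by (\ref{quasi}) they are locally bounded in $L^p_2$. A subsequence converges in $C^1_{\rm loc}$ to a bounded nonconstant map $s:\CC^n\to i\klie$, and $h=\rho(e^{2s})$ satisfies
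$$\sum_k\partial_{\bar z_k}(h^{-1}\partial_{z_k}h)=0.$$
By elliptic regularity $h$ is smooth. Writing $h_k=\partial_{z_k}h$, we get
$$\sum_k\partial_{\bar z_k}\partial_{z_k}h=\sum_kh_k^*h^{-1}h_k\geq0,\qquad
\sum_k\partial_{\bar z_k}\partial_{z_k}h^{-1}=\sum_kh^{-1}h_kh^{-1}h_k^*h^{-1}\geq0.$$

So $h$ and $h^{-1}$ are bounded and subharmonic as Hermitian matrices. Their averages over balls increase with the radius to limits $h_\infty$ and $h'_\infty$, independent of the centre, and $h\leq h_\infty$, $h^{-1}\leq h'_\infty$. Since $h_\infty-h\geq0$, the averages of $|h_\infty-h|$ tend to zero. Hence $h'_\infty=h_\infty^{-1}$. The two inequalities now give $h=h_\infty$, a contradiction.
\end{proof}

\subsection{Monotone terms}
A \emph{monotone term} is a fibre preserving map $N:E(i\klie)\to E(i\klie)$ which is measurable in the base variable, continuous on each fibre and bounded on bounded sets, and such that $\la N(ts),s\ra$ is nondecreasing in $t\geq0$ for every $s$. An example is $N(s)=m(e^s\Phi)$. For a filtration $\xi$ we put
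$$T_N(\xi)=\deg\xi+\int_X\lim_{t\to\infty}\la N(t\xi),\xi\ra.$$

\begin{prop}\label{alternative}
Let $N$ be a monotone term. For each $\eps\in(0,1]$ the equation
\begin{equation}\label{pert}
i\Lambda F_{e^sA}+N(s)+\eps s=0
\end{equation}
has a solution $s_\eps$ which lies in $L^p_2$ for all $p<\infty$, and is smooth if $N$ is smooth. Put $l_\eps=\|s_\eps\|_{L^2}$. There is a constant $C$ independent of $\eps$ such that
\begin{equation}\label{sup}
\eps\sup|s_\eps|\leq C,\qquad\sup|s_\eps|\leq C(1+l_\eps).
\end{equation}
Along some sequence $\eps\to0$ one of the following holds.
\begin{enumerate}
\item[(a)] The $s_\eps$ converge to a solution of (\ref{pert}) with $\eps=0$, which has the same regularity.
\item[(b)] We have $l_\eps\to\infty$ and $\eps l_\eps\to b\geq0$, and $s_\eps/l_\eps$ converges in $L^2$ to a filtration $\xi$ with $|\chi|=1$ and $T_N(\xi)\leq-b$.
\end{enumerate}
\end{prop}

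\begin{proof}
\emph{Estimates.} Fix $p>2n$. For $\tau\in[0,1]$ consider the equation
\begin{equation}\label{homotopy}
i\Lambda F_{e^sA}-i\Lambda F_A+\tau(i\Lambda F_A+N(s))+\eps s=0.
\end{equation}
Let $C_0=\sup|i\Lambda F_A+N(0)|$. By (\ref{key}) and monotonicity, any solution $s\in L^p_2$ satisfies
\begin{equation}\label{sub}
\tfrac12\Delta|s|^2+\eps|s|^2\leq\tau C_0|s|.
\end{equation}
Take the convex function $\psi(t)=\max(t-(\tau C_0/\eps)^2,0)^3$. Then
$$0=\int_X\Delta\psi(|s|^2)\leq\int_X\psi'(|s|^2)\Delta|s|^2\leq2\int_X\psi'(|s|^2)\,|s|\,(\tau C_0-\eps|s|).$$
The last integrand is negative wherever $\eps|s|>\tau C_0$, and zero elsewhere. So $\eps|s|\leq\tau C_0$ everywhere.

Next, (\ref{sub}) shows that $f=|s|^2+C_0^2$ satisfies $\Delta f\leq f$. The local maximum principle \cite[Theorem 9.20]{GT} gives $\sup f\leq C\int_Xf$. This proves (\ref{sup}).

\emph{Existence.} For fixed $\eps$, Lemma \ref{apriori} now bounds the solutions of (\ref{homotopy}) in $L^p_2$, uniformly in $\tau$. Using (\ref{quasi}), write (\ref{homotopy}) as
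$$s=(\square_A+1)^{-1}B_\tau(s,d_As).$$
The right hand side is a continuous compact homotopy on the Banach space of $C^1$ sections. For $\tau=0$ the only solution is $s=0$. It is nondegenerate, because the linearised equation is $(\square_A+\eps)s=0$. So the Leray--Schauder degree on a large ball is $\pm1$, and there is a solution for $\tau=1$. Its regularity follows from (\ref{quasi}) by the usual bootstrap.

\emph{Passing to the limit.} If $l_\eps$ is bounded along a sequence $\eps\to0$, then (\ref{sup}) and Lemma \ref{apriori} give a subsequence converging in $C^1$ and weakly in $L^p_2$. This is case (a).

Otherwise we may assume that $l_\eps\to\infty$ and $\eps l_\eps\to b$. The sections $u_\eps=s_\eps/l_\eps$ are uniformly bounded. For $u\in L^\infty\cap L^2_1$ put
$$w_t(u)=\int_X\la i\Lambda F_A+N(tu),u\ra+2\int_0^t\|e^{r\ad u}\db_Au\|_{L^2}^2\,dr,$$
which is nondecreasing in $t$. Pairing (\ref{pert}) with $u_\eps$ and using (\ref{key}) and (\ref{gaud}), we get
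$$w_t(u_\eps)\leq w_{l_\eps}(u_\eps)=-\eps l_\eps\qquad\text{for }t\leq l_\eps.$$
Taking $t=1$ bounds $u_\eps$ in $L^2_1$. After passing to a subsequence, $u_\eps$ converges to a bounded section $\xi$ weakly in $L^2_1$, strongly in $L^2$ and almost everywhere. In particular $\|\xi\|_{L^2}=1$.

For each $r$, the forms $e^{r\ad u_\eps}\db_Au_\eps$ converge weakly in $L^2$ to $e^{r\ad\xi}\db_A\xi$. Lower semicontinuity, Fatou's lemma and dominated convergence give $w_t(\xi)\leq-b$ for every $t$. Letting $t\to\infty$, we find that $\int_0^\infty|e^{r\ad\xi}\db_A\xi|^2dr$ is finite almost everywhere. This means that $\db_A\xi\in\ulie(\xi)$ almost everywhere.

\emph{Regularity of $\xi$.} If $q$ is an invariant polynomial on $\glie$, then $dq_\xi$ vanishes on $[\glie,\xi]\supset\ulie(\xi)$. So $q(\xi)$ is weakly holomorphic, hence constant. Thus $\xi$ takes values in a single orbit $\OOO_\chi$, with $|\chi|=1$.

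The projections $\pi_k$ onto the spaces $V^k$ are polynomials in $\rho(\xi)$. So they lie in $L^2_1$, and $\db_A\pi_k$ maps each $V^j$ into $V^{j-1}$. Together with $\pi_k^2=\pi_k$ this gives $(1-\pi_k)\db_A\pi_k=0$. By the theorem of Uhlenbeck and Yau \cite{UY} (see also \cite{Po}), an orthogonal projection of class $L^2_1$ with this property is the projection onto a holomorphic subbundle outside an analytic set of codimension at least two. So $\xi$ is a filtration, and $T_N(\xi)=\lim_t w_t(\xi)\leq-b$.
\end{proof}

\section{Sections in general position}\label{position}

Let $\nu$ and $\nb$ be as in Theorem \ref{main}, and put $\OOO=\OOO_{\nb}$.

\subsection{Generic sections}
A smooth section $\eta$ of $E(\OOO)$ over an open set $U\subset X$ is \emph{generic} if, for every filtration $\xi$,
$$(\eta(x),\xi(x))\in G\cdot(\nb,\chi)\qquad\text{for almost every }x\in U.$$
The exceptional set is allowed to depend on $\xi$.

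\begin{lemma}\label{generic}
If $E(\OOO)$ has a smooth section over $U$, then it has a generic one.
\end{lemma}

\begin{proof}
We may assume that $\OOO$ is not a point. Let $B$ be the Borel subgroup given by the positive roots. It is contained in $P(\chi)$ for every $\chi\in-\alie_+$, and $B\cdot\nb$ is the open Bruhat cell of $\OOO$. Embed $\OOO$ equivariantly in a projective space $\PP(W)$, by the complete linear system of a high power of its anticanonical bundle. Then $\OOO$ spans $\PP(W)$, and $\OOO\setminus B\cdot\nb$ lies in a hyperplane $\{\alpha=0\}$.

Cover $U$ by countably many connected coordinate charts on which $E_G$ is holomorphically trivialised. In such a chart a section $\eta$ is a map to $\OOO$, and it has local smooth lifts $\hat\eta$ to $W\setminus\{0\}$. Call the $r$-jet of $\eta$ at $x$ \emph{nondegenerate} if the vectors
$$\partial_{\bar z_1}^k\hat\eta(x),\qquad0\leq k\leq r,$$
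span $W$. This does not depend on the lift.

Nondegenerate jets exist for large $r$. Indeed, choose a polynomial curve $\beta$ in the affine space $B\cdot\nb$ passing through finitely many points which span $\PP(W)$, and take $\eta=\beta(\bar z_1)$. So, over each chart, the degenerate jets form a proper real analytic subset of the connected jet space. Such a set is a countable union of submanifolds of positive codimension. By Thom's jet transversality theorem there is a smooth section $\eta$ over $U$ whose $r$-jet is transverse to all these submanifolds, in all the charts. Its jet is then nondegenerate almost everywhere in each chart.

We claim that $\eta$ is generic. Let $\xi$ be a filtration. Near any point of $X_0\cap U$, in one of our trivialisations, we can write $\xi(x)=\gamma(x)\cdot\chi$ with $\gamma$ a holomorphic map to $G$. Consider the smooth function
$$f(x)=\alpha(\gamma(x)^{-1}\hat\eta(x)).$$
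Since $\gamma$ is holomorphic,
$$\partial_{\bar z_1}^kf=\alpha(\gamma^{-1}\partial_{\bar z_1}^k\hat\eta).$$
At almost every point of the zero set of a smooth function, all its derivatives vanish. By the last formula this cannot happen for $f$ at a point where the jet of $\eta$ is nondegenerate. So $f\neq0$ almost everywhere. Where $f(x)\neq0$ we have $\gamma(x)^{-1}\cdot\eta(x)=p\cdot\nb$ with $p\in B\subset P(\chi)$, and hence $(\eta(x),\xi(x))=\gamma(x)p\cdot(\nb,\chi)$.
\end{proof}

\subsection{The shifted equation}\label{shift}
A positive root which vanishes on $\nb$ vanishes on $\nu(x)$ for almost every $x$, and for every $x$ if $\nu$ is continuous. After changing $\nu$ on a null set we thus have $P(\nb)\subset P(\nu(x))$ for all $x$. This gives $G$-equivariant maps
$$q_x:\OOO\to\OOO_{\nu(x)},\qquad q_x(\Ad_k\nb)=\Ad_k\nu(x).$$

Take a finite open cover $\{U_j\}$ of $X$ with generic sections $\eta_j$ over $U_j$, and measurable functions $\varphi_j\geq0$ which vanish outside $U_j$ and have sum $1$. Put $\theta_j(x)=q_x(\eta_j(x))$ and
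\begin{equation}\label{N}
\Theta(s)=\sum_j\varphi_j\,e^s\cdot\theta_j,\qquad N(s)=m(e^s\Phi)-\Theta(s).
\end{equation}
By \ref{weights}, $N$ is a monotone term. Equation (\ref{pert}) becomes
\begin{equation}\label{shifted}
M(e^s)=\Theta(s)-\eps s.
\end{equation}

For a filtration $\xi$ and almost every $x\in U_j$ we have $(\theta_j(x),\xi(x))\in G\cdot(\nu(x),\chi)$. As $e^{t\chi}$ fixes $\nu(x)$, Lemma \ref{equiv} applied to $\OOO_{\nu(x)}$ gives $\lambda(\theta_j(x);\xi(x))=-\la\nu(x),\chi\ra$. Therefore
\begin{equation}\label{TN}
T_N(\xi)=T(\xi)-\la\nb,\chi\ra\qquad\text{for every filtration }\xi.
\end{equation}

We will make one of three choices of the data.
\begin{enumerate}
\item[(I)] The $U_j$ trivialise $E$, and the $\varphi_j$ are the characteristic functions of a partition of $X$. Then $\Theta(s)_+=\nu$.
\item[(II)] If $\nu$ is smooth, we may take instead a smooth partition of unity subordinate to this cover. Then $N$ is smooth and $\Theta(s)(x)\in C_x$.
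\item[(III)] If $\nu$ is smooth and $E$ reduces to $K_{\nb}$, we may take a single generic section over $X$. Then $N$ is smooth and $\Theta(s)_+=\nu$.
\end{enumerate}

\section{Proof of the correspondence}\label{proof}

\subsection{Existence of solutions implies stability}
Suppose that $g\in\hG$ and that $M(g)(x)$ is within distance $\delta$ of the convex hull of $\OOO_{\nu(x)}$ for almost every $x$. By Lemma \ref{ineq} and (\ref{min}),
$$T(\xi)\geq\int_X\la M(g),g\cdot\xi\ra\geq\la\nb,\chi\ra-\delta|\chi|.$$
If this holds with $\delta$ arbitrarily small, the pair is $\nb$-semistable. If it holds with $\delta=0$, every tight filtration gives equality in Lemma \ref{ineq}, and so is split. This proves necessity in (1), (2) and (4), and the necessity of polystability in (3).

For the rest of (3) we may assume that $g=1$. Note that $K_{\nu(x)}=K_{\nb}$ for all $x$. If $\xi$ is tight, then $\la M(1),\xi\ra=\la\nu,\chi\ra$ everywhere, by continuity. By the equality case of (\ref{min}), in any frame of $E_\xi$ over $x$ the element $M(1)(x)$ lies in
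$$K_\chi\cdot\nu(x)\simeq K_\chi/(K_\chi\cap K_{\nb}).$$
This defines a continuous reduction of $E_\xi$ to $K_\chi\cap K_{\nb}$, so there is also a smooth one.

\subsection{Semistability implies existence of approximate solutions}
Apply Proposition \ref{alternative} to the term (\ref{N}), with the choice (I) for part (2) and (II) for part (4). In case (a) we get an exact solution. In case (b), semistability and (\ref{TN}) give $0\leq T_N(\xi)\leq-b$. So $b=0$, and by (\ref{sup})
$$\sup|\eps s_\eps|\leq C(\eps+\eps l_\eps)\to0.$$
In view of (\ref{shifted}), the $e^{s_\eps}$ are the required approximate solutions.

\subsection{Polystability implies existence of solutions}
Assume that $(A,\Phi)$ is $\nb$-polystable. We first reduce the structure group, and then rule out case (b) of Proposition \ref{alternative}.

\subsubsection{}
Let $Z\subset\aut(A,\Phi)$ be the set of elements which split some tight filtration. Choose commuting, $\RR$-linearly independent elements $\zeta_1,\dots,\zeta_d\in Z$ with $d\geq0$ as large as possible. By \ref{split}, the $\rho(\zeta_j)$ are simultaneously diagonalisable with constant real eigenvalues. Choose $\kappa_j>0$ so that $\zeta_0=\sum\kappa_j\zeta_j$ separates their finitely many joint eigenvalues. Then each $\rho(\zeta_j)$ is a real polynomial in $\rho(\zeta_0)$.

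Again by \ref{split}, $\zeta_0$ defines a reduction of $E_G$ to $G_{\chi_0}$ for some $\chi_0\in-\alie_+$. Reduce it further to the compact connected group $H=K_{\chi_0}$. Any two reductions of $E_G$ to $K$ differ by an element of $\GGG_G$. So, after moving the pair in its orbit, we may assume that $\zeta_0$ is Hermitian. Then all the $\zeta_j$ are Hermitian and, being holomorphic, they are parallel. The connection $A$ reduces to the $H$-bundle $E_H=E_{\zeta_0}$. On $E_H$ each $\zeta_j$ is a constant $z_j\in\alie$ fixed by $H$.

A Hermitian element of $\aut(A,\Phi)$ can split no filtration other than itself. So $\zeta_1,\dots,\zeta_d$ are tight filtrations. By (\ref{total}), $T(\zeta_j)=\int_X\la M(1),\zeta_j\ra$ for $0\leq j\leq d$. Using (\ref{min}) and semistability we obtain
$$T(\zeta_0)=\sum_j\kappa_jT(\zeta_j)=\sum_j\kappa_j\min_{v\in\OOO}\la v,z_j\ra\leq\la\nb,\chi_0\ra\leq T(\zeta_0).$$
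Equality holds throughout. Hence $\zeta_0$ is tight, and
\begin{equation}\label{tightz}
\int_X\la M(1),\zeta_j\ra=\la\nb,z_j\ra\qquad(1\leq j\leq d).
\end{equation}

\subsubsection{}
We now apply Sections \ref{perturbed} and \ref{position} to the group $H$, the bundle $E_H$, and the Weyl chamber of $H$ containing $\alie_+$. Let $\hlie$ be the Lie algebra of $H$. If $s$ is a section of $E_H(i\hlie)$, then the flows of the $i\zeta_j$ fix $e^s\Phi$. By equivariance, $m(e^s\Phi)$ commutes with $\zeta_0$, that is, it lies in $i\hlie$. So $M(e^s)$ is the same for $H$ as for $K$.

We make the choice (I) for part (1), (II) for part (4), and (III) for part (3). The last one is possible because the pair is unobstructed and $\zeta_0$ is tight, so that $E_H$ reduces to $H\cap K_{\nb}$. Since $H$-orbits lie in $K$-orbits, it suffices in each case to solve $M(e^s)=\Theta(s)$. Thus we only have to exclude case (b).

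The number $\int_X\la M(e^s),\zeta_j\ra$ does not depend on $s$. Indeed, for smooth $s$, the section $\zeta_j$ is parallel for $e^{ts}A$, so
$$\frac{d}{dt}\la M(e^{ts}),\zeta_j\ra=\Delta\la s,\zeta_j\ra+\la\fX_s,\fX_{\zeta_j}\ra(e^{ts}\Phi)=\Delta\la s,\zeta_j\ra.$$
The general case follows by density. Also $\la\Theta(s),\zeta_j\ra=\la\nu,z_j\ra$, because $H$ fixes $z_j$. Pairing (\ref{shifted}) with $\zeta_j$ and using (\ref{tightz}), we conclude that
$$\int_X\la s_\eps,\zeta_j\ra=0\qquad(1\leq j\leq d).$$

\subsubsection{}
Suppose that (b) holds. We obtain a nonzero filtration $\xi$ of $E_H$ which is $L^2$-orthogonal to all the $\zeta_j$. Its type $\chi\in\alie$ is antidominant for $H$, and $T(\xi)\leq\la\nb,\chi\ra$ by (\ref{TN}).

The positive roots of $K$ which are not roots of $H$ are negative on $\chi_0$. So $\chi+t\chi_0\in-\alie_+$ for large $t$. For such $t$ put $\xi'=\xi+t\zeta_0$. Since
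$$\db_A\xi'=\db_A\xi\in\ulie(\xi)\cap\hlie^{\CC}\subset\ulie(\xi'),$$
$\xi'$ is a filtration of $E$ of type $\chi+t\chi_0$. The element $\zeta_0$ commutes with $\xi$ and $\db_A\xi$ and fixes $\Phi$. So the double integral in (\ref{total}) is the same for $\xi'$ as for $\xi$, and
$$T(\xi')=T(\xi)+tT(\zeta_0)\leq\la\nb,\chi+t\chi_0\ra.$$
Thus $\xi'$ is tight. By polystability it is split by some $\zeta\in\aut(A,\Phi)$.

The closure of $\exp(i\RR\zeta_0)$ is a compact torus of unitary gauge transformations which preserve $A$, $\Phi$ and $\xi'$. The average $\zeta'$ of $\zeta$ over this torus still splits $\xi'$, and it takes values in $\hlie^{\CC}$. So $\zeta'$ belongs to $Z$ and commutes with all the $\zeta_j$. By the maximality of $d$, it is a real linear combination of them.

In particular $\zeta'$ is Hermitian, whence $\xi'=\zeta'$. Then $\xi$ lies in the span of the $\zeta_j$, while being nonzero and orthogonal to them. This contradiction completes the proof of Theorem \ref{main}.\qed

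\subsection{Uniqueness at central levels}
The existence statements in Corollary \ref{cor} are part (4) of the theorem with $\nu=ic$. For uniqueness, suppose that $(A,\Phi)$ and $ke^s(A,\Phi)$ both solve (\ref{central}), with $k\in\GGG_K$ and $s$ Hermitian. Then $M(e^s)=M(1)$, and (\ref{key}) gives
$$0=\int_X\la M(e^s)-M(1),s\ra=\int_X\int_0^1\Big(2|e^{t\ad s}\db_As|^2+|\fX_s(e^{ts}\Phi)|^2\Big)dt.$$
So $e^s$ fixes $(A,\Phi)$, and the two solutions differ by $k$.\qed

\section{Convexity and unstable pairs}\label{consequences}

Let $\DDD\subset\alie_+$ be the set of $\nu$ for which $(A,\Phi)$ is $\nu$-semistable. It is closed and convex, being defined by linear inequalities.

\begin{theorem}\label{convex}
The closure of $\{\int_XM(g)_+\mid g\in\GGG_G\}$ is $\DDD$. For every $K$-invariant convex function $f:i\klie\to\RR$,
$$\inf_{g\in\GGG_G}\int_Xf(M(g))=\inf_{g\in\GGG_G}\sup_Xf(M(g))=\inf_{\DDD}f.$$
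\end{theorem}

\begin{proof}
The mean of $M(g)_+$ lies in $\DDD$ by Theorem \ref{main}(1). Conversely, if $\nu\in\DDD$, part (2) gives $g\in\hG$ with $M(g)_+$ uniformly close to the constant $\nu$. Approximating $g$ in $L^p_2$, $p>2n$, by smooth gauge transformations proves the first claim.

By Jensen's inequality,
$$\sup_Xf(M(g))\geq\int_Xf(M(g)_+)\geq f\Big(\int_XM(g)_+\Big)\geq\inf_{\DDD}f.$$
If $\nu\in\DDD$, part (4) gives smooth $g$ with $M(g)$ uniformly as close as we wish to the convex hull of $\OOO_\nu$. On this compact set $f\leq f(\nu)$. The second claim follows by continuity of $f$.
\end{proof}

We state the next result for the level $0$. Any other central level reduces to this one on replacing $\mu$ by $\mu-c$.

\begin{theorem}\label{HN}
Suppose that $0\notin\DDD$. Then for every $1\leq p\leq\infty$
$$\inf_{g\in\GGG_G}\|M(g)\|_{L^p}=\dist(0,\DDD)=\max_{\xi\neq0}\frac{-T(\xi)}{|\chi|}.$$
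The maximum is attained by a filtration $\xi_0$ which is unique up to a positive factor. If its type $\chi_0$ is normalised by $|\chi_0|=\dist(0,\DDD)$, then $-\chi_0$ is the point of $\DDD$ nearest to $0$.
\end{theorem}

\begin{proof}
Theorem \ref{convex} with $f=|\cdot|$ gives the first equality for $p=1$ and $p=\infty$, hence for all $p$.

Apply Proposition \ref{alternative} to $N(s)=m(e^s\Phi)$, for which $T_N=T$. Since
$$\eps l_\eps=\|M(e^{s_\eps})\|_{L^2}\geq\dist(0,\DDD)>0,$$
we are in case (b), with $b>0$. So $\eps s_\eps$ converges in $L^2$ to a filtration $\xi_0$ with $|\chi_0|=b$ and $T(\xi_0)\leq-b^2$.

Let $\xi$ be any filtration. Lemma \ref{ineq}, and the monotonicity of \ref{weights} on the orbit $\OOO_\chi$, give
$$T(\xi)\geq-\int_X\la\eps s_\eps,e^{s_\eps}\cdot\xi\ra\geq-\int_X\la\eps s_\eps,\xi\ra.$$
Passing to the limit and using (\ref{min}),
\begin{equation}\label{opt}
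T(\xi)\geq-\int_X\la\xi_0,\xi\ra\geq\la-\chi_0,\chi\ra.
\end{equation}
By the Cauchy--Schwarz inequality, $-T(\xi)\leq b|\chi|$. For $\xi\neq0$, equality holds exactly when $\xi$ is a positive multiple of $\xi_0$.

Finally, (\ref{opt}) says that $-\chi_0\in\DDD$. Every $\nu\in\DDD$ satisfies $\la\nu,\chi_0\ra\leq T(\xi_0)=-b^2$, hence $|\nu|\geq b$. So $-\chi_0$ is the nearest point and $b=\dist(0,\DDD)$.
\end{proof}

\section{Example: the eigenvalues of the mean curvature}\label{bundles}

Take $K=U(r)$ with the trace form, and let $F$ be a point. Then $M(g)$ is conjugate to the mean curvature $i\Lambda F_h$ of the metric $h=g^*g$ on the holomorphic bundle $V$.

\begin{corollary}
Let $\nu_1\geq\dots\geq\nu_r$ be bounded measurable functions on $X$, and put $\sigma_k=\int_X(\nu_1+\dots+\nu_k)$. The following are equivalent.
\begin{enumerate}
\item There is a Hermitian metric on $V$, of class $L^p_2$ for all $p<\infty$, whose mean curvature has eigenvalues $\nu_1,\dots,\nu_r$ almost everywhere.
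\item We have $\deg V=\sigma_r$, and every nonzero saturated subsheaf $S\subset V$ satisfies $\deg S\leq\sigma_{\rk S}$, with equality only if $S$ is a holomorphic direct summand.
\end{enumerate}
If these hold, $X$ is a Riemann surface, and the $\nu_k$ are smooth with constant multiplicities, then the metric can be chosen smooth.
\end{corollary}

\begin{proof}
If $\chi$ has eigenvalues $a_1<\dots<a_l$, then (\ref{sheaf}) gives
$$T(\xi)-\la\nb,\chi\ra=a_l(\deg V-\sigma_r)+\sum_{k<l}(a_{k+1}-a_k)(\sigma_{\rk V^k}-\deg V^k).$$
A filtration is split if and only if each $V^k$ is a holomorphic direct summand. So (2) is $\nb$-polystability, and Theorem \ref{main} applies.
\end{proof}

The topological condition in Theorem \ref{main}(3) cannot be dropped. The tangent bundle of $\PP^2$ is stable, so it satisfies (2) for any constants $\nu_1>\nu_2$ whose sum is its degree. Its total Chern class $1+3x+3x^2$ does not factor over the integers, so it is not a smooth sum of line bundles. Hence these eigenvalues are attained by a metric of Sobolev class, but by no smooth metric.

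\section{Example: a fibre which is not energy complete}\label{incomplete}

Let $K=U(1)^2$ act on $F=G=(\CC^*)^2$ by multiplication. In the coordinates $x=\log|z_1|$, $y=\log|z_2|$, put
$$f(x,y)=\log\sum_{k\geq1}\exp(-x/k+ky-k^2).$$
The gradient and the Hessian of $f$ are the mean and the covariance of a probability measure supported on all the points $(-1/k,k)$. These are not collinear, so the Hessian is positive definite. Therefore $f$ is, up to a constant factor, the potential of an invariant Kaehler metric on $F$ with $m=\nabla f$.

Along the ray $(t,0)$, $t\to\infty$, the measure escapes to $k=\infty$. So $\partial_xf\to0$ and $\partial_yf\to\infty$. This ray has maximal weight zero, yet it has no limit in $F$ and the moment map is unbounded on it.

Energy completeness \cite{Te} requires a ray of finite weight to converge. Condition (H) of \cite{Tr} requires the moment map to be bounded in $L^2$ along rays of nonpositive weight. Both fail here, the second for the trivial connection and the constant section $(1,1)$. In particular (H) is not automatic for general fibres, a question raised in \cite[Remark 1.8]{Tr}. The moment map in this example is not proper.

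Theorem \ref{main} nevertheless applies to this pair. Its filtrations are the constants $\chi\in\RR^2$, with $T(\chi)=\sup_k\la(-1/k,k),\chi\ra$. So $\DDD$ is the closed convex hull of the points $(-1/k,k)$, and it is not a polyhedron. Since $\aut(A,\Phi)=0$, equation (\ref{eq}) is solvable exactly when $\nb$ lies in the interior of $\DDD$. It is approximately solvable exactly when $\nb\in\DDD$.

\end{document}
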